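# On Treewidth and Congestion in the Edge Disjoint Paths Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Edge Disjoint Paths (EDP) problem is NP-hard already on input graphs of treewidth two, so treewidth alone can only help us to solve it approximately. The known approximation ratios that depend solely on the treewidth $r$ are at least linear in $r$. We show that a small congestion removes this barrier. For every $\delta>0$ we obtain an $O(r^\delta)$-approximation with constant congestion, and with congestion $O(\log r/\log\log r)$ the ratio becomes polylogarithmic in $r$. No bound depends on the size of the graph or on the number of terminal pairs.

We then turn to the feedback vertex set number, the fracture number, and the vertex cover number of the demand graph. For each of these parameters we obtain a polylogarithmic ratio with constant congestion, and we show that a fractional routing of all pairs can be made integral with polylogarithmic congestion. In particular, the integer flow-cut gap is polylogarithmic in the number of commodities.

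## 1 Introduction

An instance of EDP consists of an undirected graph $G$ and a collection $P$ of terminal pairs, which are to be connected by edge disjoint paths. Structural restrictions on $G$ do little for the exact problem. It is NP-hard for treewidth two [NVZ01] and for feedback vertex set number two [FMS16]. Ganian, Ordyniak and Ramanujan [GOR17] obtained exact algorithms by passing to feedback vertex set number one, by bounding the degree as well as the treewidth, or by restricting the augmented graph.

When only the treewidth $r$ of $G$ is bounded, one therefore tries to route as many pairs as possible. The usual benchmark is the value $\mathrm{LP}(G,P)$ of the multicommodity flow relaxation. Chekuri, Khanna and Shepherd [CKS09] achieved the ratio $O(r\log r\log n)$. Chekuri, Naves and Shepherd [CNS13] removed the dependence on $n$ at a cost exponential in $r$, and Ene, Mnich, Pilipczuk and Risteski [EMPR16] improved this to $O(r^3)$. Grids show that the relaxation has integrality gap $\Omega(r)$ [GVY97].

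On general graphs the grid obstruction disappears once an edge may carry several paths. Randomized rounding gives a constant ratio with congestion $O(\log n/\log\log n)$ [RT87]. Chuzhoy [Chu12] obtained a ratio polylogarithmic in $|P|$ with constant congestion, and Chuzhoy and Li [CL16] lowered the congestion to two. These guarantees deteriorate with the size of the instance even when the treewidth is small. To our knowledge, no ratio sublinear in $r$ and independent of that size was known for any constant congestion. Our main result provides one.

**Theorem 1.** *There is a randomized polynomial-time algorithm which, given an instance $(G,P)$ with $\mathrm{tw}(G)\le r$, where $r\ge4$, and a number $\gamma$ with $\log r\le\gamma\le r$, routes $\mathrm{LP}(G,P)/\gamma^{O(1)}$ pairs with congestion $O(\log r/\log\gamma)$.*

Three consequences are worth stating.

- For every fixed $\delta>0$, there is an $O(r^\delta)$-approximation with congestion $O(1/\delta)$.
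- There is a $\log^{O(1)}r$-approximation with congestion $O(\log r/\log\log r)$.
- For every $\varepsilon\in(0,\frac12)$, one can route $(1-\varepsilon)\mathrm{LP}(G,P)$ pairs with congestion $\log^{O(1)}r\cdot\log(1/\varepsilon)$. To see this, apply the previous item repeatedly to the pairs not yet routed.

We obtain stronger bounds when few vertices meet all flow paths.

**Theorem 2.** *Let $X$ be a set of $r\ge2$ vertices, and suppose we are given a fractional solution of value $F$ in which every path meets $X$. Then in randomized polynomial time we can*

*(a) route $\Omega(F/\log^{O(1)}r)$ pairs with congestion $O(1)$, and*

*(b) if $F=|P|$, route all pairs with congestion $O(\log^{O(1)}r)$.*

**Corollary 3.** *Given a feedback vertex set of $G$, a fracture modulator of $G$, or a vertex cover of the demand graph, of size $r\ge 2$, both conclusions of Theorem 2 hold with $F=\mathrm{LP}(G,P)$.*

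For feedback vertex sets, Fleszar, Mnich and Spoerhase [FMS16] had obtained the ratio $O(\sqrt r\log(r|P|))$ without congestion, and a constant ratio with congestion $O(\log(r|P|)/\log\log(r|P|))$.

If the demand graph has a vertex cover of size $r$ and the cut condition holds, there is a fractional routing with congestion $O(\log r)$ [Gün07]. By Corollary 3 there is then an integral routing with congestion $\log^{O(1)}r$, whatever the multiplicities of the pair of endpoints. This bounds the integer flow-cut gap, studied by Chekuri, Shepherd and Weibel [CSW13], polylogarithmically in the number of commodities. Earlier polylogarithmic bounds for commodities with multiplicities depend on the size of the instance [CCEL12].

The proof of Theorem 1 cuts $G$ into pieces with $O(r)$ boundary vertices each. There are so few pieces that we can afford to lose $r^{O(1)}$ paths in each. A single pair may cross many pieces, however, so a piece must serve all but $r^{O(1)}$ of its requests, however many it receives. Most of our work goes into proving that it can.

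For this we build on the framework of Chuzhoy [Chu12], which combines disjoint well-connected clusters, splitting off, and the cut-matching game as used by Rao and Zhou [RZ10]. Bounded-degree trees of clusters and potential functions on partitions appear in [CL16, CC16], and cluster splitting without logarithmic loss appears in [Chu15]. We run this framework so that every loss depends on $r$ alone, and then combine demands of different magnitudes without increasing the congestion.

## 2 Preliminaries

### 2.1 Basic Notation

Graphs are undirected and may have parallel edges. Logarithms are to base two. We write $\delta(S)$ for the set of edges leaving a vertex set $S$. The cut function satisfies
$$|\delta(A)|+|\delta(C)|\ge|\delta(A\setminus C)|+|\delta(C\setminus A)|.\tag{1}$$
A set $T$ of leaves is *well-linked* if any two subsets of $T$ of equal size can be matched by edge disjoint paths. A *fracture modulator* of size $r$ is a set $X$ of $r$ vertices such that every component of $G-X$ has at most $r$ vertices.

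### 2.2 Edge Disjoint Paths with Congestion

The collection $P$ is a multiset, and the *demand graph* has $P$ as its edges. To *route* a set of pairs with congestion $c$ is to connect them by walks which together traverse each edge at most $c$ times. Walks can always be shortened to paths.

A *fractional solution* assigns nonnegative weights to paths connecting the pairs, with total weight at most one per pair and per edge. Its *value* is the total weight, and $\mathrm{LP}(G,P)$ is the largest possible value. We call $P$ *fractionally routable with congestion $\lambda$* if every pair can receive weight one while every edge carries at most $\lambda$.

### 2.3 Known Tools

All the following statements come with polynomial-time algorithms, possibly randomized.

**Fact 1** ([Chu12]). *For $|P|\ge2$, one can route $\Omega(\mathrm{LP}(G,P)/\log^{25}|P|)$ pairs with congestion $14$.*

**Fact 2** ([LLR95, AR98]). *If demands on $h$ vertices satisfy the cut condition, they are fractionally routable with congestion $O(\log h)$. For vertex weights $\pi$ supported on $h$ vertices, the minimum of $|\delta(S)|/\min\{\pi(S),\pi(V\setminus S)\}$ can be approximated within a factor $O(\log h)$, together with a corresponding set $S$.*

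**Fact 3** ([KRV09]). *Let $h$ be even. One can adaptively choose $O(\log^2h)$ bisections of an $h$-element set with the following property. If each bisection is answered by a $w$-regular bipartite multigraph across it, then with probability at least $1/2$ the union of the answers satisfies $|\delta(U)|=\Omega(w|U|)$ whenever $|U|\le h/2$.*

Fact 3 is stated in [KRV09] for $w=1$. An answer divided by $w$ is a convex combination of perfect matchings, and the potential used there is convex in the matching, so the same proof covers every $w$.

**Fact 4** ([Mad78]). *If all degrees are even, any vertex can be split off completely without changing the edge-connectivity between any two other vertices.*

**Fact 5** ([Win89, FR94]). *If a connected graph has at most $2|U|$ components after the deletion of any nonempty vertex set $U$, one can find a spanning tree of maximum degree at most five.*

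**Fact 6** ([CKS13]). *Let items of weight at most $q$ each, and of total weight at least $q$, be placed on the vertices of a connected graph. They can be partitioned into groups of weight between $q$ and $3q$ that are spanned by pairwise edge disjoint trees.*

We fix a vertex of each tree in Fact 6 and call it the *root* of the group.

### 2.4 Treewidth

A tree-decomposition of width $O(\mathrm{tw}(G)^2)$ can be computed in polynomial time [FHL08]. The bounds in Theorem 1 are unaffected by polynomial changes of $r$ and $\gamma$. We may therefore assume that we are given a rooted binary tree-decomposition whose bags have size at most $r/2$. From now on $\gamma$ is an integer with
$$\gamma_0\log^2r\le\gamma\le\gamma_0r^2,$$
where $\gamma_0$ is a sufficiently large constant. In particular, $\gamma=r^{O(1)}$.

## 3 Routing Between Well-Linked Terminals

This section proves the following lemma. Its important feature is that the multiplicative losses do not depend on $k$.

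**Lemma 1.** *Let $T$ be a well-linked set of $k$ leaves of $G$ with at most $r$ distinct neighbors, called hubs. Let $P$ consist of at most $k/\gamma^{22}$ disjoint pairs from $T$. Then all but $k/\gamma^{24}+r^{O(1)}$ pairs of $P$ can be routed with congestion $O(1)$.*

We may assume $k\ge(r\gamma)^{30}$, since otherwise there is nothing to prove. Put
$$K=k/\gamma^5,\qquad q=\gamma^{12},\qquad N=\lceil K/(3q)\rceil,\qquad p=\lceil N/4\rceil,\qquad \Delta=p/\gamma^8 .$$
Then $k/(12\gamma^{17})\le p\le k/\gamma^{17}$.

For Lemmas 2 and 3, replace every vertex of degree $d>4$ by a $d\times d$ grid, with its edges attached to distinct vertices of the first row. Edge disjoint paths through the vertex can each use their own row, so $T$ remains well-linked. Walks in the new graph project to walks in the old one with no larger congestion.

We first find $\gamma$ disjoint clusters, each of which can realize one large matching. A *port* is a designated vertex of a cluster. Ports are regarded as distinct even when they sit at the same vertex.

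**Lemma 2.** *There are disjoint vertex sets $S_1,\dots,S_\gamma$, and for each $j$ a set $\Gamma_j$ of $p$ ports in $S_j$, with the following properties.*

*(R1) The ports of $\Gamma_j$ are joined to distinct leaves of $T$ by edge disjoint paths.*

*(R2) Let $A$ and $B$ be multisets of ports from $\Gamma_j$, of equal size at most $p$, each containing every port at most twice. Then all but $\Delta$ elements of $A$ can be matched to $B$ by paths in $G[S_j]$ with congestion two.*

*Proof.* Consider partitions of $V(G)\setminus T$. A part $C$ is *small* if $|\delta(C)|<K$, and *large* otherwise. With $g=p\gamma^4/2$, define
$$f(x)=x+\gamma^{-3}\max\{x-g,0\},\qquad \Phi(\mathcal P)=\sum_{C\in\mathcal P}f(|\delta(C)|).$$
The function $f$ is convex, its slopes lie between $1$ and $2$, and $f(0)=0$. In particular, splitting a part into its connected components does not increase $\Phi$.

Let $\mathcal P$ minimize $\Phi$ among the partitions with only small parts. Such partitions exist because singletons are small. Let $m$ be the number of edges between distinct parts of $\mathcal P$. The parts can be divided into two sides, each adjacent to at least $k/3$ leaves of $T$. Well-linkedness therefore gives $m\ge k/3$.

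Assign every part independently and uniformly to one of $V_1,\dots,V_\gamma$. Let $m_j$ count those of the $m$ edges that have both ends in $V_j$. Its expectation is $m/\gamma^2$. Each edge shares a part with fewer than $2K$ of these edges, so the variance of $m_j$ is at most $2Km/\gamma^2$. Chebyshev's inequality gives
$$\Pr[m_j<m/(2\gamma^2)]\le 8K\gamma^2/m\le24/\gamma^3 .$$
We can thus fix an assignment with $m_j\ge m/(2\gamma^2)$ for all $j$. Merging $V_j$ into a single part then changes $\Phi$ by at most
$$-2m_j+\gamma^{-3}(m+k)\le -m/\gamma^2+4m/\gamma^3<0 .$$

Let $\mathcal P_j$ minimize $\Phi$ among the partitions whose large parts all lie in $V_j$. We may take its parts to be connected. Since $\Phi(\mathcal P_j)<\Phi(\mathcal P)$, it has a large part $S_j$, and these sets are disjoint for distinct $j$.

Write $S=S_j$. Place a unit item at the end in $S$ of every edge of $\delta(S)$, and apply Fact 6 to $G[S]$ with our value of $q$. There are at least $N$ groups. We keep $N$ of them and use their roots as ports.

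*Property (R1).* We claim that $p$ of the ports have edge disjoint paths to $T$; these ports will form $\Gamma_j$. If not, a minimum cut gives a set $A\subseteq V(G)\setminus T$ such that $|\delta(A)|$ plus the number of ports outside $A$ is less than $N/4$. The group trees are edge disjoint, so more than $3N/4$ of them lie entirely in $A$. Let $A_0\subseteq S$ be the set of vertices carrying their items.

Replace $A$ by a set with $A_0\subseteq A\subseteq V(G)\setminus T$ and smallest boundary. We still have $|\delta(A)|<N/4$, so $A$ is small. Remove $A$ from all parts of $\mathcal P_j$, and add it as a new part. For a part $C\ne S$, the set $A\setminus C$ contains $A_0$. Hence the choice of $A$ and inequality (1) give $|\delta(C\setminus A)|\le|\delta(C)|$. For $S$ we have
$$|\delta(S\setminus A)|\le|\delta(S)|-3Nq/4+|\delta(A)| .$$
All large parts still lie in $V_j$, and $\Phi$ changes by at most $-3Nq/4+3|\delta(A)|<0$. This contradicts the choice of $\mathcal P_j$.

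*Property (R2).* Suppose it fails for $A$ and $B$. By the max-flow min-cut theorem there is a set $Y\subseteq S$, joined to $S\setminus Y$ by $c$ edges, such that
$$|A\setminus Y|+|B\cap Y|+2c<|A|-\Delta .$$
Thus $c\le p$, and both $|A\cap Y|$ and $|B\setminus Y|$ exceed $\Delta+2c$. Each side of the cut therefore contains more than $\Delta/2+c$ ports. At most $c$ group trees cross the cut, so each side contains more than $\Delta/2$ whole groups. Each side is consequently incident with at least $\Delta q/2=g$ edges of $\delta(S)$. Splitting $S$ into $Y$ and $S\setminus Y$ changes $\Phi$ by
$$2c+\gamma^{-3}(2c-g)\le4p-p\gamma/2<0,$$
again a contradiction. ∎

Next we connect many leaves to all the clusters at once.

**Lemma 3.** *There is a set $T_0\subseteq T$ of at least $p/(2\gamma^2)$ leaves, and a walk $W_t$ starting at each $t\in T_0$, such that these walks have congestion $O(1)$. Each $W_t$ visits a designated port in every $\Gamma_j$, and no port is designated for more than two walks.*

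*Proof.* By (R1) and the well-linkedness of $T$, any two sets $\Gamma_i$ and $\Gamma_j$ can be matched with congestion three. Replace every edge of $G$ by six copies. For each $j$, add a vertex $z_j$ with two edges to every port of $\Gamma_j$. All degrees are now even, and the vertices $z_j$ are pairwise $2p$-edge-connected.

Split off all other vertices using Fact 4. This yields a $2p$-edge-connected multigraph on $z_1,\dots,z_\gamma$ with maximum degree at most $2p$. Its edges represent walks between ports. These walks have congestion six in $G$, and at most two of them end at any port.

Delete every parallel class with fewer than $p/\gamma^2$ edges. The remaining multigraph is still $p$-edge-connected. After deleting a nonempty vertex set $U$, every component sends at least $p$ edges to $U$, so there are at most $2|U|$ components. Fact 5 gives a spanning tree of maximum degree five.

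Place $\lceil p/\gamma^2\rceil$ tokens on distinct ports of $\Gamma_1$, each preceded by its path from $T$ given by (R1). Move the tokens along a depth-first tour of the tree. Before each step, use (R2) to bring them to the starting ports of distinct walks in the next parallel class, losing at most $\Delta$ tokens. There are fewer than $2\gamma$ steps, so at least $p/\gamma^2-2\gamma\Delta\ge p/(2\gamma^2)$ tokens survive.

The tour uses every parallel class at most twice and leaves every cluster at most five times. The total congestion is therefore at most $1+12+10$. For each surviving token, designate the port at which it first arrives in each cluster along the tour. ∎

*Proof of Lemma 1.* Project all walks back to the original graph, and let $w=\lfloor p/(8r\gamma^3)\rfloor$. Divide the leaves of $T_0$ at each hub into *blocks* of size $\gamma w$. Fewer than $r\gamma w\le p/(8\gamma^2)$ leaves are left over, so we can select $2r$ blocks. Divide each of them into $\gamma$ sub-blocks of size $w$.

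Play the game of Fact 3 on the blocks, for at most $\gamma$ rounds. In round $j$, the bisection splits the leaves of the $j$-th sub-blocks into two sets of size $rw\le p$. By (R2) we can match their designated ports inside $S_j$, with at most $\Delta$ exceptions. We complete the matching arbitrarily by *fake* edges. This answers the bisection with a $w$-regular bipartite multigraph on the blocks.

Let $H$ be the union of the answers. A non-fake edge of $H$ between leaves $t$ and $t'$ is realized by parts of $W_t$ and $W_{t'}$ and a path in $S_j$. It thus connects the hubs of its two blocks. Every leaf takes part in at most one round and the clusters are disjoint, so these realizations have total congestion $O(1)$.

Choose $y=\lfloor w/\gamma\rfloor$ leaves in every block. We have $ry\ge p/(10\gamma^4)\ge|P|$. By well-linkedness, the endpoints of $P$ can be joined to distinct chosen leaves by edge disjoint paths. This turns $P$ into demands on $H$ with at most $y$ endpoints per block. By Facts 2 and 3, and since $\gamma\ge\gamma_0\log^2r$, these demands are fractionally routable in $H$ with congestion one.

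Discard the flow using fake edges, which amounts to at most $\gamma\Delta\le k/\gamma^{24}$. Treating parallel edges as a single capacitated edge, decompose the remaining flow into $r^{O(1)}$ paths and round their weights down. The resulting edge disjoint paths of $H$ give the required routing, since consecutive edges meet at a hub.

It remains to avoid computing the minimizers in Lemma 2. Start with $\mathcal P$ consisting of singletons, obtain each $\mathcal P_j$ by merging $V_j$, and run the construction. Properties (R1) and (R2) are only used in polynomially many maximum flow computations. If one of them falls short, the proof of Lemma 2 turns a minimum cut into a partition $\mathcal P_j$ of smaller potential, and we repeat the construction. If some $\mathcal P_j$ has no large part, it replaces $\mathcal P$ and we start over. As $2\gamma^3\Phi$ is a polynomially bounded integer, this ends after polynomially many steps. A failure of either random step can be detected, and that step is then repeated. ∎

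## 4 Routing Between Few Vertices

We now replace well-linkedness by slack in the fractional routing. The first step is a well-linked decomposition in the style of [CKS05].

**Lemma 4.** *Let $P$ consist of $n$ pairs with at most $r$ distinct endpoints, fractionally routable with congestion $\gamma^{-25}$. Then all but $n/\gamma+r^{O(1)}$ pairs can be routed with congestion $O(1)$.*

*Proof.* Let $d(x)$ be the number of pairs with endpoint $x$. Discard all pairs at vertices with $d(x)<n/(\gamma^2r)$; there are at most $n/\gamma^2$ such pairs. Give these vertices weight zero, and all other vertices weight $\pi(x)=\gamma^{22}d(x)$.

Using Fact 2, repeatedly split the graph along cuts with at most $O(\log r)\cdot\pi(S)$ edges, where $S$ is the lighter side. We stop when every cut of every resulting subgraph has at least as many edges as the weight of its lighter side. A vertex of positive weight lies on the lighter side $O(\log(\gamma r))$ times. So at most $O(\log r\log(\gamma r))\cdot2\gamma^{22}n\le\gamma^{23}n$ edges are cut. Each carries flow at most $\gamma^{-25}$, and hence at most $n/\gamma^2$ pairs are separated. We discard these as well.

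In each subgraph, attach $\pi(x)$ leaves to every vertex $x$. By Menger's theorem the leaves are well-linked. If there are $k$ of them, the subgraph contains at most $k/\gamma^{22}$ pairs, and we may move their endpoints to distinct leaves. Apply Lemma 1 to each of the at most $r$ subgraphs of positive weight. This loses at most $2n/\gamma^2+r^{O(1)}$ further pairs. ∎

Repeating Lemma 4 until only $r^{O(1)}$ pairs remain would incur congestion depending on $n$. We avoid this by treating demands of different magnitudes separately and merging the results. The next lemma is a variant of the rerouting argument of Conforti, Hassin and Ravi [CHR03].

**Lemma 5.** *Let $\mathcal U$ be a family of edge disjoint trails, and let $\mathcal Q$ be a family of edge disjoint paths ending at a common vertex $v$. Using only edges of $\mathcal U$ and $\mathcal Q$, one can replace $\mathcal U$ by edge disjoint trails with the same endpoints which share edges with at most $2|\mathcal U|$ paths of $\mathcal Q$.*

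*Proof.* Give every path of $\mathcal Q$ its own color, and color all other edges white. Consider the total number of maximal monochromatic runs in the trails. A trail *owns* $Q\in\mathcal Q$ if it contains the used edge of $Q$ closest to $v$.

Suppose a trail owns three or more paths. Among the corresponding edges, let $e\in Q$ be the first and $e'\in Q'$ the last along the trail. Replace its portion from $e$ to $e'$ by following $Q$ to $v$ and then following $Q'$ backwards. The edges of $Q$ beyond $e$ and of $Q'$ beyond $e'$ were unused, so the trails remain edge disjoint. The number of runs decreases, because a run of a third color has disappeared.

When this step no longer applies, every trail owns at most two paths. Every path of $\mathcal Q$ with a used edge has an owner, and the bound follows. ∎

**Lemma 6.** *Let $P$ have at most $r$ distinct endpoints and be fractionally routable with congestion $\gamma^{-26}$. Then all but $r^{O(1)}$ pairs can be routed with congestion $O(1+\log r/\log\gamma)$.*

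*Proof.* Collect equal pairs into *commodities*. A commodity of multiplicity $d$ has *class* $i$ if $r^{2i}\le d<r^{2i+2}$. Discard all classes below a sufficiently large constant, which loses $r^{O(1)}$ pairs.

Fix a remaining class $i$, put $M=r^{2i}$, and triple its multiplicities. This gives at most $3r^4M$ pairs, fractionally routable with congestion $\gamma^{-25}$. Apply Lemma 4 repeatedly to the pairs not yet routed. After $O(1+\log r/\log\gamma)$ applications at most $M$ pairs remain, because $M$ exceeds the additive term of that lemma by a sufficiently large factor. Every commodity of the class with original multiplicity $d$ has then received at least $2d$ paths.

Let $\beta=O(1+\log r/\log\gamma)$ bound the congestion of this routing for every class. Replace each edge by $\beta$ copies, so that the paths within a class become edge disjoint.

We merge the even classes in increasing order. Suppose $\mathcal U$ is an edge disjoint routing of the even classes below $i$. These have fewer than $r^2/2$ commodities, each of multiplicity below $r^{2i-2}$, so $|\mathcal U|\le M/2$.

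Take the commodities of class $i$ one at a time. Apply Lemma 5 to $\mathcal U$ and the paths of that commodity, and delete those paths which still share an edge with $\mathcal U$. At most $M\le d$ paths are deleted, so $d$ remain. The trails only acquire edges from the current commodity, so no conflict arises with the commodities of class $i$ processed earlier. We obtain an edge disjoint routing of all even classes up to $i$.

Treating the odd classes in the same way gives total congestion $2\beta$ in $G$. ∎

## 5 Routing on Graphs of Bounded Treewidth

In this section every terminal is a leaf belonging to a single pair, which can be ensured by attaching new leaves. The *mass* of a terminal in a fractional solution is the weight received by its pair. We first show that Fact 1 depends on the value of a solution rather than on the number of pairs.

**Lemma 7.** *Given a fractional solution of value $F\le r^{O(1)}$, one can route $\Omega(F/\log^{25}r)$ pairs with congestion $O(1)$.*

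*Proof.* We treat components separately. If $0<F<1$, we route one pair. Otherwise use Fact 6 to form at most $2F$ groups of terminals, each of mass between $1$ and $3$. Attach a source leaf and a sink leaf to the root of every group.

Order the two terminals of each pair arbitrarily. For every ordered pair of groups between which there is flow, create one new pair joining the respective source and sink leaves. Extending the flow through the group trees and dividing by four gives a fractional solution of value $F/4$ for these $r^{O(1)}$ new pairs.

Apply Fact 1. For every routed new pair, select an original pair between its two groups and extend the path through their trees. Each new leaf is used at most $14$ times, so the congestion remains constant. ∎

Let $Z$ be a vertex set. A *$Z$-decomposition* of $G$ is a partition of its edges into subgraphs, called *pieces*, such that distinct pieces share only vertices of $Z$ and every piece contains at most $r$ vertices of $Z$. The next lemma is a weighted form of the standard protrusion decomposition [BFL+16].

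**Lemma 8.** *Given a fractional solution of value $F$ and a number $M>0$, one can find a $Z$-decomposition in which the terminals of each piece that lie outside $Z$ have total mass less than $M$. Either $Z=\emptyset$, or there are $O(F/M)$ pieces.*

*Proof.* Assign each terminal to a node of the tree-decomposition whose bag contains it. Going bottom-up, mark a node if the mass in its subtree that is not yet accounted for by marked nodes is at least $M$. This marks at most $2F/M$ nodes. Closing the marked set under least common ancestors at most doubles its size.

Let $Z$ be the union of the marked bags. Assign every edge to a node whose bag contains both its ends. Create one piece for each marked node and one for each component of the unmarked nodes. Every such component has mass below $M$ and at most two marked neighbors, whose bags contain all vertices of $Z$ occurring in the component. A vertex occurring in two pieces lies in a marked bag. The bound on the number of pieces follows because the tree is binary. ∎

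It remains to handle the flow that meets $Z$.

**Lemma 9.** *Let $G$ be connected and have a $Z$-decomposition with $t$ pieces. Suppose we are given a fractional solution of value $F\ge1$ in which every path meets $Z$. Then one can route, in expectation,*
$$\Omega(F/\gamma^{26})-t\cdot r^{O(1)}$$
*pairs with congestion $O(1+\log r/\log\gamma)$. If $t=1$, the congestion can be made $O(1)$.*

*Proof.* We first move the terminals to $Z$, as in [CKS13, CNS13]. By Fact 6, form groups of terminals with mass between $1$ and $3$. The root of each group can send one unit of flow to $Z$: it spreads the unit over its terminals in proportion to their masses, and the flow then follows their paths up to the first vertex of $Z$. The total congestion is at most two. By integrality of flows, every group $Q$ has a path from its root to some vertex $b(Q)\in Z$, and these paths have congestion two. We call them *lanes*.

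Extend every path of the fractional solution, at both ends, through the group tree and the lane. Its ends are now in $Z$, and the total congestion is at most $1+3+6=10$. Shorten each resulting walk to a path and cut it at its vertices in $Z$. Each *segment* obtained in this way lies in a single piece. Its *type* consists of that piece and its two endpoints.

There are at most $tr^2$ types, and a path has at most one segment of each type. Let $y_\tau$ be the total weight of the segments of type $\tau$.

Put $\sigma=\gamma^{-26}/20$. Independently, each pair picks at most one of its extended paths, each with probability $\sigma$ times its weight. The expected number of picked pairs is $\sigma F$. We discard some of them in three steps.

1. Discard a picked pair if another picked pair has a terminal in one of its two groups. Given that the pair is picked, this happens with probability at most $6\sigma$.

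2. For each type $\tau$, discard pairs until at most $2\sigma y_\tau$ segments of that type remain. The number $Y$ of picked segments of this type is a sum of independent indicators with mean $\mu=\sigma y_\tau$. Since $\max\{Y-2\mu,0\}\le(Y-\mu)^2/(4\mu)$, we discard fewer than two pairs per type in expectation.

3. In each piece, regard the endpoints of the remaining segments as new pairs. Scaling the fractional segments shows that they are fractionally routable inside the piece with congestion $2\sigma\cdot10=\gamma^{-26}$. They have at most $r$ distinct endpoints, so Lemma 6 routes all but $r^{O(1)}$ of them. Discard every original pair that has an unrouted segment.

In expectation, at least $(1-6\sigma)\sigma F-t\cdot r^{O(1)}$ pairs survive. Connect each survivor using its group trees, its lanes, and the routes found for its segments. Every group serves at most one surviving pair, and the pieces are edge disjoint. The congestion is therefore $O(1+\log r/\log\gamma)$.

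If $t=1$, we do not cut the extended paths, so each pair has at most one segment. In the third step we then use Lemma 4 instead of Lemma 6. This loses at most a $1/\gamma$ fraction of the pairs plus $r^{O(1)}$, and has constant congestion. ∎

*Proof of Theorem 1.* We may assume that $G$ is connected. Compute an optimal fractional solution, of value $F$; if $F<2$, route one pair. Otherwise apply Lemma 8 with $M=r^C$, where $C$ is a sufficiently large constant.

Suppose that at least half of the flow avoids $Z$. Every path of this flow lies in a single piece, and its value within each piece is less than $M$. Applying Lemma 7 to all pieces routes $\Omega(F/\log^{25}r)$ pairs with constant congestion.

Otherwise at least half of the flow meets $Z$, and there are $O(F/M)$ pieces. Lemma 9 routes
$$\Omega(F/\gamma^{26})-O(F/M)\cdot r^{O(1)}=\Omega(F/\gamma^{26})$$
pairs in expectation, by the choice of $C$. Polynomially many repetitions attain this bound with high probability. ∎

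## 6 Feedback Vertex Sets and Few Commodities

*Proof of Theorem 2.* Take $\gamma=\lceil\gamma_0\log^2r\rceil$ and assume that $G$ is connected.

For (a), use Lemma 7 if $F\le r^C$, where $C$ is a sufficiently large constant. Otherwise use Lemma 9 with $Z=X$ and a single piece.

For (b), the fractional solution lets every terminal send one unit to $X$ with total congestion one. By integrality, the terminals have edge disjoint paths to $X$. Moving them along these paths gives pairs with endpoints in $X$, fractionally routable with congestion two.

Replace every edge by $2\gamma^{26}$ copies and apply Lemma 6. This routes all but $r^{O(1)}$ pairs with congestion $O(\log^{53}r)$ in $G$. The remaining pairs are still fractionally routable with congestion two. Each application of Fact 1 routes an $\Omega(1/\log^{25}r)$ fraction of them, so $O(\log^{26}r)$ applications finish the routing. ∎

*Proof of Corollary 3.* Let $X$ be the given set. If it covers the demand graph, every flow path meets it, and Theorem 2 applies directly.

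Otherwise divide an optimal fractional solution into the paths that meet $X$ and the paths in $G-X$. For (a), keep the part of larger value. For (b), assign each pair to a part in which it receives weight at least one half, and double all edges. Theorem 2 handles the part that meets $X$.

If $X$ is a fracture modulator, apply Theorem 2 to each component of $G-X$, using all of its at most $r$ vertices. If $G-X$ is a forest, part (a) follows from the algorithm of [GVY97], which routes at least half of the fractional value on forests. For part (b), each remaining pair takes its unique path in the forest, which causes congestion at most two. ∎

## 7 Conclusion

With a small congestion, the approximability of EDP is governed by the logarithm of the treewidth, independently of the size of the instance. For the parameters of Corollary 3 we achieve a polylogarithmic ratio with constant congestion. This is optimal up to the exponent unless NP has randomized quasi-polynomial algorithms, since the polylogarithmic hardness of [ACG+10] applies with $r\le n$.

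For treewidth our results fall short of this in two respects. A polylogarithmic ratio requires congestion $O(\log r/\log\log r)$ in our proof, owing to the repetitions in Lemma 6. Moreover, with polylogarithmic congestion we route a $1-\varepsilon$ fraction of the fractional value rather than all of it. We leave open whether either loss can be avoided.
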